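\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\hsup}{\operatorname{Supp}^*_{\mathcal A}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\dcat}[1]{\mathsf D(#1)}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\shift}{\mathsf\Sigma}
\newcommand{\mca}{\mathcal A}
\newcommand{\BA}{\mathbb A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\bsf}{\boldsymbol f}
\newcommand{\bsg}{\boldsymbol g}
\newcommand{\bsy}{\boldsymbol y}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
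\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{etheorem}[theorem]{Existence Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{itheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\begin{document}

\title[Realizable supports]{Prescribing cohomological supports\\ beyond complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The realizability theorem of Avramov and Iyengar for cohomological supports is shown to hold without its hypothesis on the vanishing of $\Ext_R(M,R)$. Its form for local rings is extended from complete intersections to rings with $n$ relations and arbitrary codimension $h$: a cone in $\BA^n$ is the support variety of a complex over such a ring if and only if it is the variety of a DG module over an exterior algebra truncated above degree $h$, and one explicit ring realizes all these cones. It follows that over every local ring each component of a support variety has dimension at least $n-h$. In particular, only complete intersections realize all cones, as Briggs, Grifo, and Pollitz predicted. A cone of dimension $n-h$ occurs precisely when it supports a graded Cohen--Macaulay module.
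\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A theory of support varieties attaches geometric objects to modules, and one of the first things to ask of it is which objects occur. For group algebras Carlson \cite{Ca} showed that all closed cones do. Avramov and Iyengar \cite{AI} traced this result and its analogues to a single theorem. It concerns a ring $R$, a graded ring $\mca$ of central cohomology operations on the derived category of $R$, and the sets
\[
\hsup(M,N)=\{\fp\in\Proj\mca\mid \Ext^*_R(M,N)_\fp\ne0\}\,.
\]
They assume $\Ext^i_R(M,R)=0$ for $i\gg0$. A short argument, given in Section~\ref{s:modules}, shows that this is unnecessary:

\begin{itheorem}\label{t1}
Let $R$ be a left noetherian ring, and $M$, $N$ finite $R$-modules with $\Ext^*_R(M,N)$ noetherian over $\mca$. Each closed subset $X$ of $\hsup(M,N)$ satisfies
\[
X=\hsup(M_X,N)=\hsup(M_X,N_X)=\hsup(M,N_X)
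\]
for some finite $R$-modules $M_X$ and $N_X$, which can be taken equal if $M=N$.
\end{itheorem}

Most of the paper deals with a more serious restriction. When $Q$ is a commutative noetherian local ring with residue field $k$ and $R=Q/(f_1,\dots,f_n)$, the operations used in \cite{AI} are available only if $\bsf=f_1,\dots,f_n$ is a regular sequence. In that case every cone in $\BA^n_k$ is the variety of a module; this is \cite[Theorem 2]{AI}, and for complete intersections it is also due to Bergh \cite{Be}. However, the work of Jorgensen \cite{Jo} and Pollitz \cite{Po} provides varieties $V_{\bsf}(M)\subseteq\BA^n_k$ for any sequence $\bsf$. Applied to a minimal Cohen presentation, it gives a variety $V_R(M)$ for each complex with finite homology over each local ring $R$. The \emph{realizability problem} asks which cones arise in this way; see \cite{BGP1,BGP2,Fa}.

Suppose that $R$ has $n$ relations and codimension $h=\operatorname{edim}R-\dim R$, and is not complete intersection, that is, $h<n$. Pollitz \cite{Po} proved that $\{0\}$ is not the variety of a module. For nonzero complexes, Briggs, Grifo, and Pollitz \cite[Theorem A]{BGP1} obtained
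\[
\dim V_R(M)>n-(\operatorname{edim}R-\operatorname{depth}R)\,.\tag{$*$}
\]
This excludes some cones when $R$ is Cohen--Macaulay, but in general the right-hand side may be negative. In \cite{BGP2} they proved $\dim V_R(M)\ge n-h$ for rings defined by monomials, and predicted that some cone is excluded whenever $R$ is not complete intersection. The case of a regular ring $Q$ in the next theorem confirms that prediction, and implies $(*)$.

\begin{itheorem}\label{t2}
Let $(Q,\fq,k)$ be a Gorenstein local ring, $\bsf=f_1,\dots,f_n$ elements of $\fq^2$ generating an ideal $I$ of height $h$, and $R=Q/I$. If $M$ is a complex of $R$-modules that is perfect over $Q$ and has $\HH(M)\neq0$, then
\[
\dim V_{\bsf}(M)\ge n-h\,.
\]
The inequality is strict if $I$ is unmixed and is not generated by a regular sequence. Furthermore, the following conditions are equivalent.
\begin{enumerate}[\quad\rm(i)]
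\item The sequence $\bsf$ is regular.
\item Every cone in $\BA^n_k$ equals $V_{\bsf}(M)$ for some finite $R$-module $M$ of finite projective dimension over $Q$.
\item Some complex $M$ of $R$-modules, perfect over $Q$, has $V_{\bsf}(M)=\{0\}$.
\end{enumerate}
\end{itheorem}

The proof is in Section~\ref{s:gor}, along with an example showing that the equivalence can fail when $Q$ is not Gorenstein.

A bound on dimensions does not say which cones are left. Our principal result does, for each pair $(n,h)$. Let $\Lambda$ be the exterior algebra over $k$ on $n$ generators of degree one. A DG $\Lambda$-module $N$ of finite rank has a variety $V(N)$, the support of $\Ext_\Lambda(N,k)$ over the polynomial ring $S=\Ext_\Lambda(k,k)$. Set
\[
R_{n,h}=k[\![x_{ij},y_j\mid 1\le i\le n,\ 1\le j\le h]\!]\Big/\Big(\sum_{j=1}^h x_{ij}y_j\ \Big|\ 1\le i\le n\Big)\,.
\]

\begin{itheorem}\label{t3}
Let $k$ be a field and $1\le h\le n$. For a cone $X\subseteq\BA^n_k$ the following conditions are equivalent.
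\begin{enumerate}[\quad\rm(i)]
\item $X=V_R(M)$ for a complex $M$ with finite homology over some local ring $R$ with residue field $k$, with $n$ relations, and of codimension $h$.
\item $X=V_R(M)$ for $R=R_{n,h}$ and a complex $M$ with homology of finite length.
\item $X=V(N)$ for a DG $\Lambda$-module $N$ of finite rank with $\Lambda_{>h}N=0$.
\end{enumerate}
They imply that every irreducible component of $X$ has dimension at least $n-h$. They hold if $X$ is the support of a finite graded $S$-module of projective dimension at most $h$. When $\dim X=n-h$ they hold if and only if $X$ is the support of a finite graded Cohen--Macaulay $S$-module.
\end{itheorem}

For $h=n$ every cone qualifies, in agreement with \cite{AI,Be}. Condition (iii) is analyzed in Section~\ref{s:ext}, its necessity is proved in Section~\ref{s:reg}, and its sufficiency in Section~\ref{s:gen}. There we also realize each cone defined by $h$ forms by a \emph{module} over $R_{n,h}$, so the bound $n-h$ is optimal for modules as well. We do not decide whether modules realize all the cones in Theorem~\ref{t3} when $1<h<n$. Nor do we list the cones realized over an arbitrary fixed ring, which may be fewer; see \cite{BGP1} for Golod rings.

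The passage to exterior algebras follows \cite{ABIM,BGP1}. The estimates by codimension come from the canonical element theorem and from big Cohen--Macaulay algebras, available in all characteristics by work of Hochster, Huneke, and Andr\'e \cite{Ho,HH,An}. Their model is a theorem of Bruns \cite{Br}: over a local ring containing a field, any product of more than $h$ classes in the first Koszul homology is zero.

\section{Central operations}\label{s:modules}

In this section $R$ is a left noetherian ring and $\dcat R$ is its derived category. Throughout the paper complexes are graded homologically, $\shift$ is the shift functor, and \emph{finite} means finitely generated.

\begin{chunk}\label{c:AI}
\textit{Realizability by complexes.}
Let $\mca$ be a non-negatively graded commutative ring, which is concentrated in even degrees or has $2\mca=0$. It is a ring of \emph{central cohomology operations} if it comes with homomorphisms of graded rings $\zeta_L\colon\mca\to\Ext_R^*(L,L)$ for $L\in\dcat R$, such that $\xi\,\zeta_L(a)=\zeta_{L'}(a)\,\xi$ for all $\xi\in\Ext^*_R(L,L')$.

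We use \cite[Theorem 3.4]{AI}: If $\Ext^*_R(M,N)$ is noetherian over $\mca$ and $X$ is closed in $\hsup(M,N)$, then
\[
X=\hsup(M',N)=\hsup(M',N')=\hsup(M,N')
\]
for complexes $M'$ and $N'$ in the thick subcategories generated by $M$ and $N$, respectively, with $M'=N'$ when $M=N$.
\end{chunk}

\begin{lemma}\label{l:proj}
If $P$ is a bounded complex of projective $R$-modules, then the sets $\hsup(L,P)$ and $\hsup(P,L)$ are empty for every complex $L$.
\end{lemma}

\begin{proof}
Localization of long exact sequences reduces the assertion to the case when $P$ is a projective module. Then $\Ext^{\ge1}_R(P,P)=0$, so $\mca^{\ge1}$ annihilates $\Ext^*_R(L,P)$ and $\Ext^*_R(P,L)$. No prime in $\Proj\mca$ contains $\mca^{\ge1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The complex $M'$ from \ref{c:AI} has finite homology, so it has a bounded below resolution $P$ by finite projective modules. Choose $s$ with $\HH_{>s}(P)=0$, and set $M_X=\HH_s(P_{\ge s})$. There is an exact triangle $P_{<s}\to M'\to\shift^sM_X\to$. By Lemma~\ref{l:proj}, replacing $M'$ with $M_X$ in either argument does not change supports. Construct $N_X$ from $N'$ in the same way, with the same choices if $M'=N'$.
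\end{proof}

The noetherian hypothesis on cohomology cannot be dropped.

\begin{example}
Set $K=k(t)$ and $R=K[z]/(z^2)$. The polynomial ring $K[\chi]$, with $\chi$ of degree two, acts centrally on $\dcat R$, see \cite[7.1]{AI}, and $\Ext^*_R(K,K)$ is free over it. Take $\mca=k[\chi,t\chi]$, so that $\hsup(K,K)=\Proj\mca=\mathbb P^1_k$. A homogeneous element of a graded $K[\chi]$-module has annihilator in $\mca$ that is zero or contains a power of $\mca^{\ge1}$. Hence $\varnothing$ and $\mathbb P^1_k$ are the only supports.
\end{example}

\section{Exterior algebras}\label{s:ext}

Here $k$ is a field, $\Lambda$ is the exterior algebra on elements $e_1,\dots,e_n$ of degree $1$, and $S=k[\chi_1,\dots,\chi_n]$ with $\chi_i$ of homological degree $-2$. Both have zero differential. A \emph{cone} is a non-empty closed subset of $\BA^n_k=\operatorname{Spec}S$ defined by a homogeneous ideal. For background on DG modules see \cite{Av} and \cite[Appendix B]{AINS}.

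\begin{chunk}\label{c:finite}
\textit{Finite models.}
Let $N$ be a DG module over $\Lambda$ or over $\Lambda/\Lambda_{>h}$, with $\HH(N)$ of finite rank. It has a bounded below semifree resolution $G$ with each $G_i$ of finite rank. For $m\gg0$ the map $G\to G/(G_{>m}+\partial G_{m+1})$ is a quasi-isomorphism, so $N$ may be replaced with a DG module of finite rank over the same algebra.
\end{chunk}

\begin{chunk}\label{c:bgg}
\textit{Varieties.}
Let $C$ be the $(-n)$th shift of $S\otimes_k\Lambda$, with differential given by multiplication with $\sum\chi_ie_i$, and let $C^p$ be its summand coming from $S\otimes_k\Lambda_p$. The sequence $C^0\to\dots\to C^n$ is the Koszul complex on $\chi_1,\dots,\chi_n$. Its only homology is a copy of $k$ at $C^n$, and $C$ is a semiinjective resolution of $k$ over $\Lambda$; compare \cite[Section 7]{ABIM}. The functor $N^!=\Hom_\Lambda(N,C)$ is therefore exact and preserves quasi-isomorphisms. It takes values in DG $S$-modules, with $\HH(N^!)=\Ext_\Lambda(N,k)$ and $k^!=S$. When $\HH(N)$ has finite rank, set
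\[
V(N)=\Supp_S\HH(N^!)\subseteq\BA^n_k\,.
\]
This is a cone, unless $\HH(N)=0$.

If $N$ has finite rank, then $N^!$ is the finite free $S$-module $S\otimes_k\Hom_k(N,k)$, with differential given up to signs by $1\otimes\partial^*+\sum\chi_i\otimes e_i^*$. To localize it at a prime $\fp$ we forget the grading and view it as a \emph{differential module}, that is, a module with an endomorphism of square zero. Factoring out a regular system of parameters of $S_\fp$ one element at a time, and using Nakayama's Lemma on homology, one gets
\begin{equation}\label{e:fiber}
\fp\in V(N)\iff \HH(N^!\otimes_S\kappa(\fp))\ne0\,.
\end{equation}
Restricting $N$ to the subalgebra on $e_1,\dots,e_c$ replaces $N^!$ with $N^!/(\chi_{c+1},\dots,\chi_n)N^!$. By \eqref{e:fiber}, the variety of the restriction is
\begin{equation}\label{e:restrict}
V(N)\cap\{\chi_{c+1}=\dots=\chi_n=0\}\,.
\end{equation}
\end{chunk}

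\begin{theorem}\label{t:ext}
Let $h$ be an integer with $0\le h\le n$.
\begin{enumerate}[\quad\rm(1)]
\item If $L$ is a finite graded $S$-module of projective dimension at most $h$, then $\Supp_SL=V(N)$ for a DG $\Lambda$-module $N$ of finite rank with $\Lambda_{>h}N=0$.
\item If $N$ is a DG $\Lambda$-module of finite rank with $\Lambda_{>h}N=0$, then each irreducible component of $V(N)$ has dimension at least $n-h$. If $\dim V(N)=n-h$, then the $S$-module $\Ext_\Lambda(N,k)$ is Cohen--Macaulay.
\end{enumerate}
\end{theorem}

Part (2) rests on the following lemma. The bound on codimension in it is a case of the Class Inequality of Avramov, Buchweitz, and Iyengar \cite{ABI}; we also need to know what happens when that bound is attained.

\begin{lemma}\label{l:class}
Let $A$ be a Cohen--Macaulay local $k$-algebra. Let $D$ be a differential $A$-module, with differential submodules $0=D^{-1}\subseteq D^0\subseteq\dots\subseteq D^h=D$ such that $D^i/D^{i-1}\cong A\otimes_kW_i$ for differential $k$-spaces $W_i$ of finite rank.

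If $H=\HH(D)$ is nonzero and $\height(\ann_AH)\ge h$, then $H$ is Cohen--Macaulay of dimension $\dim A-h$.
\end{lemma}

\begin{proof}
Choose a system of parameters $y_1,\dots,y_h,z_1,\dots,z_t$ of $A$ with $\bsy=y_1,\dots,y_h$ in $\ann_AH$. As $\dim H\le t$, it suffices to prove that $z_1,\dots,z_t$ is $H$-regular. We may assume $t\geq1$, and need only show that $z=z_1$ is not a zero divisor on $H$. Indeed, then $\HH(D/zD)=H/zH$, and the argument can be repeated over $A/zA$.

Set $Y=\HH^h_{(\bsy)}(A)$. The \v Cech complex on $\bsy$ yields an exact sequence
\[
0\to A\to\check C^1\to\dots\to\check C^h\to Y\to0\,.
\]
Break it into short exact sequences $0\to L_j\to\check C^{j+1}\to L_{j+1}\to0$ for $0\le j<h$, with $L_0=A$ and $L_h=Y$. Since $\bsy$ is regular on $A/zA$, there is one more:
\[
0\to L_h\xrightarrow{\ z\ }Y\to L_{h+1}\to0\,.
\]
As $D$ is free over $A$, one gets connecting maps $\theta_j\colon\HH(D\otimes_AL_{j+1})\to\HH(D\otimes_AL_j)$ for $0\le j\le h$.

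The corresponding maps for $D^i/D^{i-1}$ vanish, because $\HH(W_i)\otimes_k-$ is exact. By naturality, $\theta_j$ sends the image of $\HH(D^i\otimes_AL_{j+1})$ into that of $\HH(D^{i-1}\otimes_AL_j)$. Hence $\theta_0\cdots\theta_h=0$. On the other hand, $\HH(D\otimes_A\check C^j)=H\otimes_A\check C^j=0$ for $1\le j\le h$, so $\theta_0,\dots,\theta_{h-1}$ are bijective. Thus $\theta_h=0$, which means that $z$ acts injectively on $\HH(D\otimes_AY)\cong H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ext}]
(1) For $0\le r\le n$ let $C(r)$ be the sum of $C^{>n-r}$ and a graded $k$-linear complement to $\partial C^{n-r-1}$ in $C^{n-r}$. It is a DG $\Lambda$-submodule of $C$, annihilated by $\Lambda_{>r}$. Its inclusion is a quasi-isomorphism by \ref{c:bgg}, and for $r<n$ one has $S\cdot C(r)\subseteq C(r+1)$.

Totalize a graded free resolution of $L$ to a DG $S$-module $G=\bigoplus_{i=0}^hS\otimes_kW_i$, with $W_i$ of finite rank and $\partial W_i\subseteq S\otimes_kW_{i-1}$. Then
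\[
N=\bigoplus_{i=0}^hC(h-i)\otimes_kW_i\subseteq C\otimes_SG
\]
is a DG $\Lambda$-submodule annihilated by $\Lambda_{>h}$. Filtering by $i$ shows that the inclusion is a quasi-isomorphism, and that $\HH(N)$ has finite rank. The map $S\to C^!$ is a quasi-isomorphism, being right inverse to $C^!\to k^!=S$. Therefore
\[
N^!\simeq(C\otimes_SG)^!\cong\Hom_S(G,C^!)\simeq\Hom_S(G,S)\,.
\]
This gives $V(N)=\Supp_S\Ext^*_S(L,S)=\Supp_SL$. Now apply \ref{c:finite}.

(2) Filter $N^!$ by the submodules $(N/\Lambda_{>i}N)^!$ for $-1\le i\le h$. Each subquotient is $W^!\cong S\otimes_k\Hom_k(W,k)$ for a DG module $W$ annihilated by $\Lambda_{>0}$. Thus Lemma~\ref{l:class} applies to $(N^!)_\fp$ at each point $\fp\in V(N)$ where $V(N)$ has codimension at least $h$. It shows that this codimension is exactly $h$, and that $\Ext_\Lambda(N,k)_\fp$ is Cohen--Macaulay. The first assertion follows by considering generic points of components, and the second by considering all points.
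\end{proof}

\section{Koszul complexes}\label{s:kos}

From now on local rings are commutative and noetherian. In this section and the next two, $(Q,\fq,k)$ is a local ring, $\bsf=f_1,\dots,f_n$ is a sequence in $\fq$ generating an ideal $I$, and $R=Q/I$.

\begin{chunk}\label{c:var}
\textit{Cohomological varieties.}
Let $E$ be the Koszul complex on $\bsf$, with $\partial e_i=f_i$, so that $k\otimes_QE=\Lambda$. Complexes of $R$-modules are DG modules through $E\to R$. For a DG $E$-module $M$ that is perfect over $Q$, set
\[
\ov M=\Lambda\lotimes_EM\qquad\text{and}\qquad V_{\bsf}(M)=V(\ov M)=\Supp_S\Ext_E(M,k)\,.
\]
The DG module $\ov M$ is represented by $k\otimes_QP$, for any DG $E$-module $P\simeq M$ that is semifree over $Q$. For regular sequences these are the varieties used in \cite{AI}; see \cite[Section 5]{Po}. We record their elementary properties.
\begin{enumerate}[\quad\rm(1)]
\item $V_{\bsf}(M)=\{0\}$ if and only if $\HH(M)\ne0$ and $M$ is \emph{perfect over $E$}, in the sense that its minimal semifree resolution $P$ has a finite basis. Indeed, one has $\Ext_E(M,k)=\Hom_E(P,k)$.
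\item A flat local homomorphism $(Q,\fq,k)\to(Q',\fq',k')$ replaces $\ov M$ with $k'\otimes_k\ov M$. Multiplying $\bsf$ with an invertible matrix over $Q$ changes the coordinates of $\BA^n_k$ linearly, and every linear change arises in this way.
\item For $\bsg=f_1,\dots,f_c$ one has $V_{\bsg}(M)=V_{\bsf}(M)\cap\{\chi_{c+1}=\dots=\chi_n=0\}$, by \eqref{e:restrict}.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{c:local}
\textit{Local rings.}
The completion of an arbitrary local ring $R'$ has the form $Q/I$ with $Q$ regular and $I\subseteq\fq^2$. Let $\bsf$ generate $I$ minimally. Its length $n$ is the number of \emph{relations} of $R'$, and $\height I$ is the codimension of $R'$. For a complex $M$ with finite homology over $R'$, set $V_{R'}(M)=V_{\bsf}(\wh{R'}\otimes_{R'}M)$. Up to a linear change of coordinates this does not depend on the choices; see \cite[Theorem 6.1.2]{Po}.
\end{chunk}

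\section{Gorenstein rings}\label{s:gor}

Theorem~\ref{t2} is proved by playing two lemmas against each other.

\begin{lemma}\label{l:inj}
Let $A$ be the Koszul complex on a sequence, possibly empty, in the maximal ideal of a local ring with residue field $k$, and let $R$ be a quotient ring of $\HH_0(A)$. If some complex $M$ of $R$-modules with $\HH(M)\ne0$ is perfect over $A$, then the map $\Ext_A(k,A)\to\Ext_A(k,R)$ is injective.
\end{lemma}

\begin{proof}
Let $P\to M$ be a minimal semifree resolution, and $u\colon A\to\Hom_A(P,P)$ the homothety map. The kernel of $A\to R$ annihilates $\Hom_A(P,M)$. Hence the composition of $u$ with the quasi-isomorphism $\Hom_A(P,P)\to\Hom_A(P,M)$ factors through $R$, and it suffices to show that $\Ext_A(k,u)$ is injective.

Let $A\to J$ be a semiinjective resolution. As $\Hom_A(P,P)$ is semifree with a finite basis, $J\otimes_A\Hom_A(P,P)$ is a semiinjective resolution of it, and
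\[
\Hom_A(k,J\otimes_A\Hom_A(P,P))\cong\Hom_A(k,J)\otimes_k\operatorname{End}_k(k\otimes_AP)\,.
\]
The complex $k\otimes_AP$ is nonzero and has zero differential. The isomorphism identifies $\Ext_A(k,u)$ with the map $\theta\mapsto\theta\otimes\operatorname{id}$, which is injective.
\end{proof}

\begin{chunk}\label{c:can}
\textit{Canonical elements.}
Let $(A,\fm,k)$ be a local ring of dimension $s$, and $U$ the $s$th syzygy of $k$. The class in $\Ext^s_A(k,U)$ defined by the truncated resolution has nonzero image in $\HH^s_\fm(U)$. Hochster \cite{Ho} proved this for rings containing a field, and showed that in general it follows from the direct summand conjecture. The latter is a theorem of Andr\'e \cite{An}.
\end{chunk}

\begin{lemma}\label{l:can}
Let $(A,\fm,k)$ be a Gorenstein local ring and $\fa$ a proper ideal of height $b$; set $s=\dim A/\fa$. There exist an $A/\fa$-module $U$ and morphisms $\gamma\colon k\to\shift^sU$ in $\dcat{A/\fa}$ and $\alpha\colon U\to\shift^bA$ in $\dcat A$, such that $(\shift^s\alpha)\gamma\ne0$ in $\dcat A$.
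\end{lemma}

\begin{proof}
Let $U$ and $\gamma$ be given by \ref{c:can} for $A/\fa$, so that $\gamma$ induces a nonzero map $k=\HH^0_\fm(k)\to\HH^s_\fm(U)$. One has $\dim A=s+b$. By local duality, the natural map
\[
\HH^s_\fm(U)\to\Hom_A\big(\Ext^b_A(U,A),\HH^{s+b}_\fm(A)\big)
\]
is bijective. Hence for some $\alpha$ the morphism $(\shift^s\alpha)\gamma$ is nonzero on local cohomology.
\end{proof}

The argument for strictness below is inspired by the reformulation of the monomial conjecture in terms of annihilator ideals, due to Strooker and St\"uckrad \cite{SS}.

\begin{proof}[Proof of Theorem \ref{t2}]
Passing to $Q[t]_{\fq[t]}$ affects neither $\dim V_{\bsf}(M)$ nor the hypotheses on $I$, so for the inequalities we may assume that $k$ is infinite. Set $c=n-\dim V_{\bsf}(M)$. Some linear subspace of dimension $c$ meets $V_{\bsf}(M)$ only at $0$. By \ref{c:var}, after changing $\bsf$ we may assume that $M$ is perfect over the Koszul complex $E'$ on $\bsg=f_1,\dots,f_c$.

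Set $b=\height(\bsg)$, and take $U$, $\gamma$, $\alpha$ from Lemma~\ref{l:can}, applied to the ideal $(\bsg)$ of $Q$. Restriction $\dcat{E'}\to\dcat Q$ has right adjoint $\Hom_Q(E',-)$, and $\Hom_Q(E',Q)\cong\shift^{-c}E'$. Thus $\alpha$ corresponds to a morphism $\alpha'\colon U\to\shift^{b-c}E'$ in $\dcat{E'}$, with $(\shift^s\alpha')\gamma\ne0$. By Lemma~\ref{l:inj}, the composition
\[
U\xrightarrow{\ \alpha'\ }\shift^{b-c}E'\to\shift^{b-c}R
\]
is nonzero. Since $U$ has a semifree resolution over $E'$ in non-negative degrees, this forces $b\ge c$. So $\bsg$ is a regular sequence and $c\le h$, which is the desired inequality.

Suppose now that $c=h$, and that $I$ is unmixed and is not generated by a regular sequence. The ring $A=Q/(\bsg)$ is Gorenstein, and $M$ is perfect over it because $E'\simeq A$. The ideal $J=I/(\bsg)$ is nonzero, and each associated prime of $R=A/J$ is a minimal prime of $A$. As $A$ has no embedded primes, $J_\fp\ne0$ for some minimal prime $\fp$. The ring $A_\fp$ is artinian and Gorenstein, so $J_\fp$ contains its socle $(0:_A\fp)_\fp$. At the other minimal primes $(0:_A\fp)$ vanishes. Thus the image of $(0:_A\fp)$ in $R$ vanishes at every associated prime of $R$, and so is zero.

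Lemma~\ref{l:can}, applied to $\fp\subset A$, gives an $A/\fp$-module $U$ and a homomorphism $\alpha\colon U\to A$ with $\Ext_A(k,\alpha)\ne0$. Its image lies in $(0:_A\fp)$, so its composition with $A\to R$ is zero. This contradicts Lemma~\ref{l:inj}.

Finally, (i)$\implies$(ii) is \cite[Theorem 7.4(1)]{AI}, and (ii)$\implies$(iii) is clear. If (iii) holds, then the inequality gives $h=n$, so $\bsf$ is regular.
\end{proof}

Some hypothesis on $Q$ is needed for (iii) to imply (i).

\begin{example}
Set $P=k[\![a,b,t]\!]$ and $f=t^2$. Let $G$ be the complex $P^2\to P^2$ in degrees $1$ and $0$, with the injective differential $(u,v)\mapsto(au+bv,fu)$, and let $Q$ be the trivial extension $P\ltimes\HH_0(G)$. The cycles of degree one in $G/fG$ form a nonzero module $Z$, generated by $(b,-a)$. Hence $f$ is a zero divisor on $Q$.

As $P\ltimes G\to Q$ is a quasi-isomorphism, the Koszul complex $E$ on $f$ is linked by quasi-isomorphisms of DG $P$-algebras to $A=(P\ltimes G)\otimes_PP/(f)$. The DG $A$-module $A/(a,b)A$ is quasi-isomorphic to the Koszul complex on $a,b$ over $A$, so it is perfect and has nonzero homology. It is annihilated by the DG ideal $Z$, and $A/Z\to\HH_0(A)=Q/(f)$ is a quasi-isomorphism. It is therefore isomorphic in $\dcat A$ to a complex $M$ of $Q/(f)$-modules. This complex is perfect over $E$, hence over $Q$, and has $V_f(M)=\{0\}$.
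\end{example}

\section{Regular rings}\label{s:reg}

When $Q$ is regular, the height of $I$ constrains the DG module $\ov M$ itself.

\begin{theorem}\label{t:trunc}
Assume $Q$ is regular, and set $h=\height I$. If $M$ is a complex of $R$-modules with finite homology, then for some $r\ge1$ the direct sum $\ov M{}^{\oplus r}$ is isomorphic in $\dcat\Lambda$ to a DG module of finite rank annihilated by $\Lambda_{>h}$.
\end{theorem}

For $M=R$, passing to homology recovers the theorem of Bruns quoted in the introduction. We first recall the required facts about big Cohen--Macaulay algebras.

\begin{chunk}\label{c:big}
\textit{Big Cohen--Macaulay algebras.}
Every complete local domain $(A,\fm)$ has a commutative algebra $B$ with $\fm B\ne B$, on which each system of parameters of $A$ is a regular sequence; see \cite{HH,An}. If $A=Q/\fp$ with $Q$ regular and $\height\fp=h$, then
\begin{equation}\label{e:tor}
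\Tor^Q_i(Q/\fa,B)=0\quad\text{for all $i>h$ and all ideals $\fa$.}
\end{equation}
This is standard, but we include the argument. Suppose $\fr$ is maximal among the ideals for which \eqref{e:tor} fails, say in degree $i>h$. A prime filtration of $Q/\fr$ shows that $\fr$ is prime. By maximality each $x\notin\fr$ acts bijectively on $\Tor^Q_i(Q/\fr,B)$, so this module is isomorphic to
\[
\Tor_i^{Q_\fr}(\kappa(\fr),B_\fr)\cong\Ext^{d-i}_{Q_\fr}(\kappa(\fr),B_\fr)\,,\qquad d=\height\fr\,.
\]
In particular, $\fr\supseteq\fp$. The ideal $\fr/\fp$ has height $d-h$, so it contains part of a system of parameters of $A$ of that length. As $d-i<d-h$, the module above vanishes, a contradiction.
\end{chunk}

\begin{proof}[Proof of Theorem \ref{t:trunc}]
We may assume that $Q$ is complete. Choose a prime $\fp\supseteq I$ of height $h$, a $Q/\fp$-algebra $B$ as in \ref{c:big}, and a residue field $\ell$ of $B/\fq B$. Subscripts $B$ and $\ell$ denote extension of scalars.

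We first find a truncated model over $\ell$. Tate's construction, see \cite[Section 6]{Av}, factors $E\to R$ through a quasi-isomorphism $F\to R$, where $F$ is a non-negatively graded commutative DG algebra that is semifree over $E$. Let $P\to M$ be a semifree resolution over $F$. It is also semifree over $E$, so $\ov M=k\otimes_QP$.

By \eqref{e:tor} one has $\HH_i(F_B)=\Tor_i^Q(R,B)=0$ for $i>h$. Hence the DG ideal
\[
\fa=(F_B)_{>h}+\partial(F_B)_{h+1}
\]
has zero homology, and $P_B\to P_B/\fa P_B$ is a quasi-isomorphism. As $IB=0$, the DG algebra $E_B$ is an exterior algebra over $B$ with zero differential. It acts on $P_B/\fa P_B$ through $T=E_B/(E_B)_{>h}$, which is free over $B$.

Choose a surjective semifree resolution $P'\to P_B/\fa P_B$ over $T$. Since $P_B$ is semifree over $E_B$, the map above lifts to an $E_B$-linear quasi-isomorphism $P_B\to P'$. Both complexes are semifree over $B$, so one gets a quasi-isomorphism
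\[
\ell\otimes_k\ov M=\ell\otimes_BP_B\longrightarrow\ell\otimes_BP'
\]
of DG $\Lambda_\ell$-modules, whose target is annihilated by $\Lambda_{>h}$.

It remains to descend to $k$. By \ref{c:finite}, the target can be replaced with a DG module $N$, of finite rank over $\ell$ and annihilated by $\Lambda_{>h}$. Let $G\to\ov M$ be a resolution as in \ref{c:finite}. There is a $\Lambda_\ell$-linear quasi-isomorphism $G_\ell\to N$. For $m\gg0$ it induces a quasi-isomorphism $\varphi\colon G'_\ell\to N$, where $G'=G/(G_{>m}+\partial G_{m+1})$ has finite rank over $k$ and is isomorphic to $\ov M$ in $\dcat\Lambda$.

Fix homogeneous bases of $G'$ over $k$ and of $N$ over $\ell$, and an $\ell$-linear contraction of the mapping cone of $\varphi$. Consider the matrices of this contraction, of $\varphi$, and of the operators $\partial,e_1,\dots,e_n$ on $N$. Their entries generate a $k$-subalgebra of finite type of $\ell$. Reduction modulo one of its maximal ideals gives matrices over a finite extension $k'$ of $k$, which satisfy the same equations. They define a DG $\Lambda_{k'}$-module $N'$ of finite rank with $\Lambda_{>h}N'=0$, and a morphism $G'_{k'}\to N'$ with contractible cone. Restriction of scalars to $k$ completes the proof, with $r=[k':k]$.
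\end{proof}

\section{Generic rings}\label{s:gen}

In this section $k$ is a field and $1\le h\le n$.

\begin{chunk}\label{c:gen}
\textit{The rings.}
Let $P$ be the polynomial ring over $k$ on the variables $x_{ij}$ and $y_j$, for $1\le i\le n$ and $1\le j\le h$. Set
\[
f_i=\sum_{j=1}^hx_{ij}y_j\qquad\text{and}\qquad A=P/(\bsf)\,.
\]
Ideals of this kind were studied by Herzog \cite{He}. We regard $k$ as the quotient of $P$ by the variables; the completion of $A$ at this point is $R_{n,h}$.

Once $y_j$ is inverted, $f_1,\dots,f_n$ can replace $x_{1j},\dots,x_{nj}$ as variables. So a prime containing $\bsf$ either contains $\bsy=y_1,\dots,y_h$ or has height at least $n$. Since $(\bsf)\subseteq(\bsy)$ and the $f_i$ are linearly independent quadrics, $R_{n,h}$ has $n$ relations and codimension $h$.
\end{chunk}

\begin{etheorem}\label{t:exist}
Set $R=R_{n,h}$.
\begin{enumerate}[\quad\rm(1)]
\item For each DG $\Lambda$-module $N$ of finite rank with $\Lambda_{>h}N=0$, there is a complex $M$ of $R$-modules with homology of finite length and $V_R(M)=V(N)$.
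\item Each cone in $\BA^n_k$ defined by $h$ forms equals $V_R(M)$ for some $R$-module $M$ of finite length.
\end{enumerate}
\end{etheorem}

The proof requires a way to compute $\ov M$, and some information on $\Tor^P(k,A)$.

\begin{chunk}\label{c:K}
\textit{A model for the fiber.}
Let $E$ now be the Koszul complex on $\bsf$ over $P$, and $K$ the Koszul complex on all the variables of $P$. Let $\eps_j\in K_1$ be the generator with $\partial\eps_j=y_j$, and set $z_i=\sum_jx_{ij}\eps_j$. The elements $e_i-z_i$ of $K\otimes_PE$ are cycles, so $e_i\mapsto e_i-z_i$ defines a morphism of DG $k$-algebras $\Lambda\to K\otimes_PE$. It is a section of the quasi-isomorphism $K\otimes_PE\to\Lambda$.

Through it $K\otimes_PL$ becomes a DG $\Lambda$-module, for every DG $E$-module $L$. This functor preserves quasi-isomorphisms, and when $L$ is semifree the map $K\otimes_PL\to k\otimes_PL$ is a $\Lambda$-linear quasi-isomorphism. Consequently, if $L$ is a complex of $A$-modules with finite homology and $M=R_{n,h}\otimes_AL$, then
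\[
\ov M\simeq K\otimes_PL\quad\text{in }\dcat\Lambda\,.
\]
\end{chunk}

We introduce a second grading, by \emph{weight}. The elements $y_j$, $\eps_j$, and $e_i$ have weight $1$, while the $x_{ij}$ and the remaining generators of $K$ have weight $0$.

\begin{lemma}\label{l:diag}
The space $\Tor_m^P(k,A)$ vanishes in weights greater than $m$. Its component of weight $m$ is the image of the map $\Lambda_m\to\Tor^P_m(k,A)$ induced by $E\to A$, and this map is injective for $m\le h$.
\end{lemma}

\begin{proof}
We start with a local cohomology argument familiar from bounds on Castelnuovo--Mumford regularity, as in \cite{GLP}. Let $J$ be the kernel of $E\to A$, and $\check C$ the \v Cech complex on $\bsy$, placed in degrees $-h,\dots,0$. One has $\HH_0(J)=0$ and $\HH_i(J)=\HH_i(E)$ for $i\ge1$. By \ref{c:gen} these modules vanish when any $y_j$ is inverted, so $\check C\otimes_PJ\simeq J$. As $\check C\otimes_PA$ lies in non-positive degrees, for $i\ge1$ we get
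\[
\HH_i(J)\cong\HH_i(\check C\otimes_PE)\cong\HH_{i+h}\big(\HH^h_{(\bsy)}(P)\otimes_PE\big)\,.
\]
The module $\HH^h_{(\bsy)}(P)$ has weights at most $-h$, and $E_{i+h}$ has a basis of weight $i+h$. Thus $\HH_i(J)$ has weights at most $i$. Computing with $K$, one sees that $\Tor^P_p(k,\HH_i(J))$ has weights at most $p+i$. Hence $\HH_m(k\lotimes_PJ)$ has weights at most $m$, for every $m$. The first two assertions now follow from the exact sequence
\[
\Lambda_m\to\Tor^P_m(k,A)\to\HH_{m-1}(k\lotimes_PJ)\,.
\]

By \ref{c:K}, the map from $\Lambda$ to $\Tor^P(k,A)=\HH(K\otimes_PA)$ is the homomorphism of algebras that sends $e_i$ to the class of $-z_i$. Fix $m\le h$ and $i_1<\dots<i_m$. Define a ring homomorphism
\[
A\to A'=k[y_1,\dots,y_m]/(y_1^2,\dots,y_m^2)
\]
by sending $y_j$ and $x_{i_jj}$ to $y_j$ for $j\le m$, and all other variables to $0$. The same rule on generators extends it to a morphism from $K\otimes_PA$ to the Koszul complex on $y_1,\dots,y_m$ over $A'$. This sends $z_{i_j}$ to $y_j\eps_j$ and the other $z_i$ to $0$. So $z_{i_1}\cdots z_{i_m}$ goes to a nonzero cycle of top degree, and the product of any other set of $m$ cycles $z_i$ goes to $0$. The classes of these products are therefore linearly independent.
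\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
(1) Factor $E\to A$ through a quasi-isomorphism $F\to A$ by Tate's construction, killing cycles that are homogeneous for the weight. The DG algebra $\Phi=k\otimes_PF$ contains $\Lambda$, and $\HH(\Phi)=\Tor^P(k,A)$. Write $\Phi_{m,w}$ for its component of degree $m$ and weight $w$, and $Z_{m,w}$ for the cycles in it. Then
\[
\Phi'=\bigoplus_mZ_{m,m}\oplus\bigoplus_{m>w}\Phi_{m,w}
\]
is a DG subalgebra containing $\Lambda$. By Lemma~\ref{l:diag}, its inclusion into $\Phi$ is a quasi-isomorphism. Killing the second summand and the boundaries gives a morphism of DG algebras from $\Phi'$ to $\bigoplus_m\HH(\Phi)_{m,m}$. By the same lemma, the target is a quotient of $\Lambda$ by an ideal contained in $\Lambda_{>h}$. We thus have morphisms of DG algebras
\[
A\xleftarrow{\ \simeq\ }F\longrightarrow\Phi\xleftarrow{\ \simeq\ }\Phi'\longrightarrow\Lambda/\Lambda_{>h}\,,
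\]
all compatible with the maps from $E$. From here on weights are ignored.

Restriction along a quasi-isomorphism of DG algebras is an equivalence of derived categories. Moving $N$ from right to left through the diagram, we obtain a complex $L$ of $A$-modules that is isomorphic to $N$ in $\dcat E$, where $E$ acts on $N$ through $\Lambda$. The homology of $M=R\otimes_AL$ has finite length, and \ref{c:K} gives
\[
\ov M\simeq K\otimes_PL\simeq K\otimes_PN=(K\otimes_Pk)\otimes_kN\,.
\]
The differential of $K\otimes_Pk$ is zero. The elements $z_i$ act as zero on the last module, because the $x_{ij}$ do. Hence it is a non-empty finite direct sum of shifts of $N$, and $V_R(M)=V(N)$.

(2) Let the cone be defined by forms $\varphi_1,\dots,\varphi_h$. By a theorem of Herzog, Ulrich, and Backelin \cite[Section 1]{HUB}, a form of degree $d\geq1$, multiplied with an identity matrix of suitable size, is a product of $d$ square matrices of linear forms. The determinant of their block sum is a power of the form. So there are nonzero $k$-spaces $W_j$ of finite rank, with endomorphisms $a_{ij}$, such that $\det(\sum_i\chi_ia_{ij})$ is a power of $\varphi_j$.

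Set $M_j=W_j\otimes_kk[t]/(t^2)$, and let $y_j$ act on it as $t$ and $x_{ij}$ as $a_{ij}t$. Any two of these operators have product zero. Therefore $M=M_1\otimes_k\dots\otimes_kM_h$ is an $R$-module of finite length.

The Koszul complex $K(\bsy;M)$ is a DG $\Lambda$-module, with $e_i$ acting as $-z_i$. The DG module $K\otimes_PM$ of \ref{c:K} is obtained from it by taking successive mapping cones of the nilpotent endomorphisms $x_{ij}$. Such a step preserves varieties: localize the long exact sequence, and note that a nilpotent endomorphism of a nonzero module is not bijective. By the K\"unneth formula, the inclusion
\[
N=\bigotimes_{j=1}^h(W_j\oplus W_jt\eps_j)\subseteq\bigotimes_{j=1}^hK(y_j;M_j)=K(\bsy;M)
\]
is a quasi-isomorphism of DG $\Lambda$-modules. Thus $V_R(M)=V(N)$. Up to signs, $N^!$ is the tensor product over $S$ of the two-term complexes defined by the transposes of the maps $\sum_i\chi_ia_{ij}$. By \eqref{e:fiber}, a prime $\fp$ lies in $V(N)$ exactly when all $h$ of these maps are singular over $\kappa(\fp)$, that is, when $\fp$ contains $\varphi_1,\dots,\varphi_h$.
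\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Theorem~\ref{t:trunc}, applied to a presentation as in \ref{c:local}, gives (i)$\implies$(iii). Theorem~\ref{t:exist}(1) gives (iii)$\implies$(ii), and \ref{c:gen} gives (ii)$\implies$(i). The remaining assertions follow from Theorem~\ref{t:ext}, since a graded Cohen--Macaulay $S$-module of dimension $n-h$ has projective dimension $h$.
\end{proof}

\begin{chunk}
\textit{Applications.}
In two ranges the condition on components in Theorem~\ref{t3} is also sufficient. For $h=1$ it says that $X$ is defined by one form, and Theorem~\ref{t:exist}(2) realizes $X$ by a module. For $n-h\le2$, let $L$ be the direct sum of the normalizations of the coordinate rings of the components of $X$. It is a finite graded $S$-module with support $X$ and depth at least $n-h$, so its projective dimension is at most $h$.

In general, sufficiency is tied to the graded form of the small Cohen--Macaulay conjecture. If $\fp$ is a homogeneous prime of height $h$ in $S$, then by Theorem~\ref{t3} the cone it defines is a support variety over some ring with $n$ relations and codimension $h$ if and only if $S/\fp$ has a nonzero finite graded maximal Cohen--Macaulay module. Graded domains in characteristic zero without such modules are presented in a recent preprint of Anghel \cite{Ang}; none of our proofs depends on it.
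\end{chunk}

\begin{thebibliography}{99}

\bibitem{An} Y.~Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 71--93.

\bibitem{Ang} C.~Anghel, \emph{Polarized varieties without arithmetically Cohen--Macaulay bundles and section rings without graded maximal Cohen--Macaulay modules in characteristic zero}, arXiv:2609.15589.

\bibitem{Av} L.~L.~Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1998, 1--118.

\bibitem{ABI} L.~L.~Avramov, R.-O.~Buchweitz, S.~B.~Iyengar, \emph{Class and rank of differential modules}, Invent. Math. \textbf{169} (2007), 1--35.

\bibitem{ABIM} L.~L.~Avramov, R.-O.~Buchweitz, S.~B.~Iyengar, C.~Miller, \emph{Homology of perfect complexes}, Adv. Math. \textbf{223} (2010), 1731--1781.

\bibitem{AI} L.~L.~Avramov, S.~B.~Iyengar, \emph{Constructing modules with prescribed cohomological support}, Illinois J. Math. \textbf{51} (2007), 1--20.

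\bibitem{AINS} L.~L.~Avramov, S.~B.~Iyengar, S.~Nasseh, K.~Sather-Wagstaff, \emph{Homology over trivial extensions of commutative DG algebras}, Comm. Algebra \textbf{47} (2019), 2341--2356.

\bibitem{Be} P.~A.~Bergh, \emph{On support varieties for modules over complete intersections}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3795--3803.

\bibitem{BGP1} B.~Briggs, E.~Grifo, J.~Pollitz, \emph{Bounds on cohomological support varieties}, Trans. Amer. Math. Soc. Ser. B \textbf{11} (2024), 703--726.

\bibitem{BGP2} B.~Briggs, E.~Grifo, J.~Pollitz, \emph{The embedded deformation problem for monomial ideals}, arXiv:2506.10827.

\bibitem{Br} W.~Bruns, \emph{On the Koszul algebra of a local ring}, Illinois J. Math. \textbf{37} (1993), 278--283.

\bibitem{Ca} J.~F.~Carlson, \emph{The variety of an indecomposable module is connected}, Invent. Math. \textbf{77} (1984), 291--299.

\bibitem{Fa} K.~Fagerstrom, J.~Faur, B.~Katz, K.~Mohana Sundaram, S.~Stern, R.~Watson, \emph{Cohomological support varieties for monomial ideals}, arXiv:2605.29103.

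\bibitem{GLP} L.~Gruson, R.~Lazarsfeld, C.~Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. \textbf{72} (1983), 491--506.

\bibitem{He} J.~Herzog, \emph{Certain complexes associated to a sequence and a matrix}, Manuscripta Math. \textbf{12} (1974), 217--248.

\bibitem{HUB} J.~Herzog, B.~Ulrich, J.~Backelin, \emph{Linear maximal Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra \textbf{71} (1991), 187--202.

\bibitem{Ho} M.~Hochster, \emph{Canonical elements in local cohomology modules and the direct summand conjecture}, J. Algebra \textbf{84} (1983), 503--553.

\bibitem{HH} M.~Hochster, C.~Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. (2) \textbf{135} (1992), 53--89.

\bibitem{Jo} D.~A.~Jorgensen, \emph{Support sets of pairs of modules}, Pacific J. Math. \textbf{207} (2002), 393--409.

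\bibitem{Po} J.~Pollitz, \emph{Cohomological supports over derived complete intersections and local rings}, Math. Z. \textbf{299} (2021), 2063--2101.

\bibitem{SS} J.~R.~Strooker, J.~St\"uckrad, \emph{Monomial conjecture and complete intersections}, Manuscripta Math. \textbf{79} (1993), 153--159.

\end{thebibliography}

\end{document}
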